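# Physical states and the quantum bounce in the Schwarzschild interior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum geometry replaces the Wheeler–DeWitt equation of the Schwarzschild interior by a difference equation that can be iterated across the singularity. This equation has since been reported to be unstable, and its physical states have remained unknown. It is shown here that the condition at infinity proposed by Ashtekar and Bojowald determines the evolution. After a change confined to the lattice sites at the horizon, the constraint is solved for all values of the discreteness parameters, and its solutions form a Hilbert space of normalizable states. The singularity lies behind a barrier whose penetration is exponentially small in the mass. The area of the 2-spheres obeys a bounce law, and the effective dynamics is recovered with a controlled error.

## I. Introduction

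General relativity predicts that collapse ends in a singularity and is silent on what follows. A quantum theory of geometry should do better. To show that it does, an equation with finite coefficients is not enough. One must identify the physical states and ask how likely they are to reach the region of unbounded curvature. In isotropic loop quantum cosmology this has been done: there is a solvable model in which every state bounces [1] and wave functions are exponentially small below the bounce [2].

For black holes the starting point is the work of Ashtekar and Bojowald [3]. They derived a difference equation in two triad eigenvalues $\mu,\tau$ and showed that the recursion in $\tau$ does not stop at the singularity. Three questions were left open. Does decay at $\mu=\infty$ give a well-defined evolution? What is the physical Hilbert space? Is there a bounce? Corichi and Singh [4] later obtained the same equation with two independent discreteness parameters.

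Effective equations do exhibit a bounce [4–7], but studies of the difference equation itself have been discouraging. Cartin and Khanna found growing solutions and concluded that the condition at infinity cannot then be enforced [8]. Von Neumann analyses found instabilities [9,10]. According to Yonika, Khanna and Singh [10], stability requires one discreteness parameter to vanish and $\mu/\tau$ to be bounded. They suggested that the missing physical Hilbert space might be responsible.

More is known for other operators. The closest precedent is due to Campiglia, Gambini and Pullin [11]. They removed the inverse triad factors, solved the resulting first order equation by characteristics, noted that its solutions are normalizable, and found a bounce at the eikonal level. For densitized constraints, Zhang, Ma, Song and Zhang obtained a discrete mass spectrum [12], while Elizaga Navascués, Mena Marugán and Mínguez-Sánchez obtained a continuous one from a larger space of dual states [13]. Sartini and Geiller followed wave packets numerically through a bounce in unimodular time [14], and Fragolino and Rastgoo found a bounce in a Page–Wootters quantization [15].

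In this paper we return to the equation of [3,4], keep its inverse triad factors exactly, and address all three questions. The main features are as follows.

First, decay at $\mu=\infty$ fixes the evolution. With the horizon equations of [3], solutions exist for a dense but proper subspace of the data. If the volume operator is given the sign of $\mu$, which alters only the equations with $|\mu|<4\delta_b$, they exist for all rapidly decreasing data. The remaining results refer to this oriented operator.

Second, the constraint is essentially self-adjoint, and we construct its kernel. Physical states depend continuously on data at the horizon, so they are free of the instabilities of [8–10].

Third, we bound the probability of finding the geometry below the bounce radius, derive an operator identity for the area, and prove that semi-classical states follow the effective trajectories from one horizon to the other. To our knowledge, neither the kernel of this operator nor such bounds for the vacuum interior have been obtained before.

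Section II recalls the classical model and section III the quantum kinematics. Section IV solves the constraint, section V treats the singularity, and section VI discusses the scope of the results.

## II. Classical Theory

The interior is described by pairs $(b,p_b)$ and $(c,p_c)$ with $\{b,p_b\}=G\gamma$ and $\{c,p_c\}=2G\gamma$. The 2-spheres have area $4\pi|p_c|$. For unit lapse, the reduced constraint of [3] is proportional to

$$
(b^2+\gamma^2)\,p_b\,\frac{\operatorname{sgn}p_c}{\sqrt{|p_c|}}+2bc\sqrt{|p_c|}. \tag{1}
$$

On a solution of mass $M$ we have $|p_c|=r^2$, $b^2=\gamma^2(2GM/r-1)$ and $|cp_c|=\gamma LGM$. Here $L$ is the length of the elementary cell in the Schwarzschild Killing coordinate. The horizon is at $b=0$, and $b$ is monotonic along the flow.

Holonomies replace $b$ and $c$ by $\sin(\delta_bb)/\delta_b$ and $\sin(\delta_cc)/\delta_c$, where $\delta_b,\delta_c$ are positive constants. With $\ell_{\rm Pl}^2=G\hbar$, set

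$$
m=\frac{p_b}{\gamma\delta_b\ell_{\rm Pl}^2},\quad n=\frac{p_c}{2\gamma\delta_c\ell_{\rm Pl}^2},\quad \theta=\delta_bb,\quad \kappa=\gamma\delta_b,\quad f=\sin^2\theta+\kappa^2,
$$

and

$$
t(\theta)=4\int_0^\theta\frac{\sin\vartheta}{f(\vartheta)}\,d\vartheta .
$$

This function is smooth, even and $2\pi$-periodic. Its range is $[0,t_*]$, where $t_*=t(\pi)$. With $b_0=\sqrt{1+\kappa^2}$, integration gives

$$
e^{t_*}=\Big(\frac{1+b_0}{\kappa}\Big)^{8/b_0}\le\Big(1+\frac2\kappa\Big)^8. \tag{2}
$$

Let $n_0$ and $\varphi$ be the values of $n$ and $\delta_cc$ at the horizon. The effective trajectories [4–7,11] are

$$
m=-k\,t'(\theta),\qquad n(t)=n_0(\cosh t-\cos\varphi\,\sinh t),\qquad k=n_0\sin\varphi. \tag{3}
$$

They end at a white hole horizon, $\theta=\pi$. The constant of motion $k=n\sin\delta_cc$ satisfies $|k|=LM/2\hbar$ in the classical regime, and $|k|$ is the minimum of $n(t)$. We will not assume (3). It will be derived from the quantum theory.

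## III. Quantum Kinematics

This section has two parts. The first fixes the Hilbert space, and the second introduces the constraint and establishes its self-adjointness.

### A. Basics

The triad eigenstates $|\mu,\tau\rangle$ of [3] are orthonormal, with $\mu=2\delta_bm$ and $\tau=2\delta_cn$. The constraint preserves the space $\ell^2(\mathbb Z\times\Lambda)$ of wave functions $\psi_{m,n}$ on the lattice

$$
m\in\mathbb Z,\qquad n\in\Lambda=\epsilon+\mathbb Z,\qquad 0<\epsilon\le1 .
$$

We call $\Lambda$ *singular* if $\epsilon=1$, since it then contains $\tau=0$, and *regular* otherwise. Its positive half is $\Lambda_+=\{\epsilon,\epsilon+1,\dots\}$. Gauge invariance requires $\psi$ to be even in $m$.

Let $N$ be multiplication by $n$, and let $\ell^2_p$ have the norm $\|\chi\|_p=\|(1+|N|)^p\chi\|$. Spectral projections are written $P(\cdot)$. The symbol $\lesssim$ hides a constant that depends only on $\epsilon$, and on the index $p$ or envelope $w$ where these occur.

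### B. The constraint operator

Define

$$
a_n=\sqrt{|n+1|}+\sqrt{|n|},\qquad d_n=\sqrt{|n+\tfrac12|}-\sqrt{|n-\tfrac12|},
$$

$$
(\nabla v)_m=v_{m+1}-v_{m-1},\qquad (Bv)_m=2(1+2\kappa^2)\,m\,v_m-(m+1)v_{m+2}-(m-1)v_{m-2}.
$$

For $m\ge2$ the quantum constraint of [3,4] is

$$
(C\psi)_{\cdot,n}:=a_n\nabla\psi_{\cdot,n+1}-a_{n-1}\nabla\psi_{\cdot,n-1}-d_nB\psi_{\cdot,n}=0. \tag{4}
$$

For $m=0,1$, the operator of [3] gives instead

$$
\sqrt{|n+1|}\,\psi_{1,n+1}-\sqrt{|n-1|}\,\psi_{1,n-1}+d_n\psi_{2,n}=0, \tag{5}
$$

$$
a_n\psi_{2,n+1}-a_{n-1}\psi_{2,n-1}-\sqrt{|n|}\,(\psi_{0,n+1}-\psi_{0,n-1})+d_n\big[2\psi_{3,n}-(1+4\kappa^2)\psi_{1,n}\big]=0. \tag{6}
$$

These two equations differ from (4) because the volume contains $|p_b|$, whereas (1) contains $p_b$. If the construction of [3] is carried out with the oriented volume $4\pi p_b\sqrt{|p_c|}$, one obtains (4) for *all* $m$. From now on $C$ denotes this oriented operator. It anticommutes with $m\to-m$, so that reflection preserves its kernel.

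The matrix $C$ is real and symmetric. It links sites at most two steps apart, with entries $O(1+|m|+|n|)$. Let $\zeta_R=\zeta((|m|+|n|)/R)$, where $\zeta$ is Lipschitz, equals 1 on $[0,1]$ and vanishes beyond 2. Then $[\zeta_R,C]$ is bounded uniformly in $R$ and involves only sites with $|m|+|n|\ge R-2$. If $\psi\in\ell^2$ and $C\psi=\pm i\psi$, it follows that

$$
\pm\|\zeta_R\psi\|^2=\operatorname{Im}\langle\zeta_R\psi,[\zeta_R,C]\psi\rangle\to0 .
$$

Hence $C$ is essentially self-adjoint on finitely supported functions. Its kernel consists of all square summable solutions of (4).

*Remark.* The diagonal coefficient $2(1+2\kappa^2)$ follows from the unsymmetrized operator of [3] and is the one used in [10]. The symmetrized equation printed in [3] lacks the factor 2. That version is also covered, with $4\kappa^2=2\gamma^2\delta^2-1$, whenever this number is positive, which is the regime found problematic in [8]. The second constraint proposed in [3] corresponds to $\kappa^2=(1+\gamma^2)\delta^2$.

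## IV. Quantum Dynamics

We proceed in three steps. We settle the condition at infinity, recast (4) as an evolution in $b$, and then construct the physical states.

### A. The boundary condition at infinity

By *data* we mean even, rapidly decreasing sequences on two adjacent slices of constant $n$. We seek solutions that tend to zero as $|m|\to\infty$ on every slice.

**Result 1.** *(a) For the oriented operator, on any lattice, all data extend to exactly one such solution. (b) For the operator of [3], on a regular lattice, the solution is unique when it exists. It exists for a proper subspace of the data, and this subspace is dense in the $\ell^2$ norm.*

Equation (4) determines $\nabla\psi_{\cdot,n\pm1}$ from the other two slices. A sequence of period two that tends to zero vanishes, so the solution is unique. It must be given by

$$
a_n\psi_{m,n+1}-a_{n-1}\psi_{m,n-1}=d_n(T\psi_{\cdot,n})_m,\qquad (Tv)_m=-\sum_{j\ge0}(Bv)_{m+1+2j}. \tag{7}
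$$

If $v$ is even, then $Bv$ is odd, and its sums over even and over odd $m$ both vanish. Therefore $(Tv)_m=\sum_{j\ge0}(Bv)_{m-1-2j}=(Tv)_{-m}$. So $Tv$ is even and rapidly decreasing, and (7) can be iterated in both directions. This proves (a).

For (b), work on $m\ge0$. Equation (7) holds for $m\ge1$, and (6) fixes $\psi_{0,n\pm1}$ because $n\neq0$. Thus all data have a unique extension satisfying the equations with $m\ge1$. The left side of (5) then defines continuous linear functionals $\mathcal L_n$ of the data, all of which must vanish.

Say that a functional $\sum\lambda_mv_m$ has *order* $p$ if, for large $m$, $\lambda_m$ is a polynomial on even $m$ and a polynomial on odd $m$, the larger degree being $p$. Composition with $T$ raises the order by exactly two. Indeed, partial summation raises the degree by one, and $B$ multiplies the leading term by $4\kappa^2m$. A finitely supported functional acquires order at most 1 after one step, and $(Tv)_1$ has order exactly 1.

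By induction, the $\mathcal L_n$ that reaches $s$ steps above the data has order exactly $2s-1$ in the upper slice and smaller order in the lower one. The same holds below the data, with the slices exchanged. So every non-zero element of the span $W$ of the $\mathcal L_n$ has order at least 1, and the elements of order at most $p$ form a finite-dimensional space. In particular, the admissible data form a proper subspace.

The Krein–Šmulian theorem [16] states that a convex subset of the dual of a Fréchet space is weak-$*$ closed if its intersection with the polar of each neighbourhood of zero is weak-$*$ closed. On such a polar the order is bounded, so $W$ is weak-$*$ closed. A square summable pair orthogonal to all admissible data therefore belongs to $W$. It cannot have order 1 or more, so it is zero. This proves (b).

### B. The connection as a clock

Since $b$ is classically monotonic, we use it as the clock, as was done for vacuum Bianchi I models in [17]. Put

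$$
\Psi_n(\theta)=\sum_m\psi_{m,n}e^{im\theta},\qquad F_n=\sqrt f\,\Psi_n .
$$

Under this transformation $\nabla$ becomes $-2i\sin\theta$, and $B$ becomes $4\sqrt f\,(-i\partial_\theta)\sqrt f$. Equation (4) is therefore equivalent to

$$
d_n\,\partial_\theta F_n=\tfrac18\,t'(\theta)\,(a_nF_{n+1}-a_{n-1}F_{n-1}). \tag{8}
$$

On a regular lattice, set $\chi_n=|d_n|^{1/2}F_n$ and $\sigma_n=\operatorname{sgn}n$. Then

$$
\partial_\theta\chi=-i\,t'(\theta)H\chi,\qquad (H\chi)_n=i\sigma_n(j_n\chi_{n+1}-j_{n-1}\chi_{n-1}),\qquad j_n=\frac{a_n}{8\sqrt{|d_nd_{n+1}|}}. \tag{9}
$$

The matrix $H$ is Hermitian except on the one link that crosses $\tau=0$. On any lattice, let $K$ be the Hermitian matrix obtained by restricting $H$ to $\Lambda_+$. It quantizes the constant of motion $k$.

We need two facts about $j_n$. Let $g(x)=\sqrt{x+1/2}+\sqrt{x-1/2}$. For $n\ge\frac12$ we have $j_n=\frac18g(n+\frac12)\sqrt{g(n)g(n+1)}$. Now $g$ is increasing, $g(x)\le2\sqrt x$, and $g(x)/2\sqrt x=1-1/(32x^2)+\cdots$ is a convergent series in $x^{-2}$. Hence $j_n$ is increasing for $n\ge\frac12$, and

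$$
j_n\le\tfrac12(n+\tfrac12),\qquad j_n^2=\tfrac14(n+\tfrac12)^2-\tfrac1{16}+O(n^{-2}). \tag{10}
$$

The remainder is a convergent series in $(n+\frac12)^{-2}$. For negative $n$ one uses $j_{-n-1}=j_n$.

**Lemma.** *Let $H$ be tridiagonal, with entries $O(1+|n|)$ and $H-H^\dagger$ bounded. Then $U(t)=e^{-itH}$ is a strongly continuous group on each $\ell^2_p$, $p\ge0$, of norm at most $e^{\beta_p|t|}$ for some $\beta_p>0$. If $t(\theta)$ is smooth with $t(0)=0$, every componentwise solution of $\partial_\theta\chi=-it'H\chi$ with locally integrable $\|\chi\|^2$ equals $U(t(\theta))\chi(0)$.*

The Hermitian part of $H$ is essentially self-adjoint, by the argument of section III B, and the rest is bounded. This gives the group on $\ell^2$, of norm at most $\exp(\frac12\|H-H^\dagger\|\,|t|)$.

For uniqueness, choose $\theta_0$ with $\chi(\theta_0)\in\ell^2$ and subtract the group solution with that value. The difference $\xi$ obeys

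$$
\big|\partial_\theta\|\zeta_R\xi\|^2\big|\le\text{const}\,\big(\|\zeta_R\xi\|^2+\|\xi\|\,\|P(|N|\ge R-1)\xi\|\big),
$$

with the cutoff now taken in $n$ alone. The integral of the last term tends to zero as $R\to\infty$, so Gronwall's inequality gives $\xi=0$.

Finally, conjugation by $(1+|N|)^p$ changes $H$ by a bounded matrix. This yields a group on $\ell^2_p$, which agrees with $U$ by uniqueness. The lemma follows.

### C. Physical states

We take the physical states to be $\ker C$. This is the range of the group average $\lim_{S\to\infty}(2S)^{-1}\int_{-S}^Se^{isC}ds$.

**Result 2.** *(a) On a regular lattice, $\ker C$ consists exactly of the functions*

$$
\Psi_n(\theta)=\frac{\big[e^{-it(\theta)H}\chi\big]_n}{\sqrt{f(\theta)\,|d_n|}},\qquad \chi\in\ell^2_{1/4}(\Lambda). \tag{11}
$$

*The norm $\|\psi\|$ is equivalent to $\|\chi\|_{1/4}$, with constants depending on $\kappa$ and $\epsilon$. Every solution is even in $m$, and a dense set of them decreases rapidly in both $m$ and $n$.*

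*(b) On the singular lattice, every element of $\ker C$ is even in $n$, and $F_0$ can be prescribed as an arbitrary smooth function of $t$. The solutions with $\psi_{m,0}=0$ are given for $n>0$ by (11), with $H$ replaced by $K$ and $\chi\in\ell^2_{1/4}(\Lambda_+)$.*

If $\psi\in\ker C$, then (8) holds in the sense of distributions, with a square integrable right side. So the $\chi_n(\theta)$ are absolutely continuous. Moreover,

$$
\|\psi\|^2=\oint\frac{d\theta}{2\pi f}\sum_n\frac{|\chi_n(\theta)|^2}{|d_n|},\qquad 1\le\frac1{|d_n|}\lesssim(1+|n|)^{1/2}\lesssim\frac1{|d_n|}. \tag{12}
$$

The lemma now gives (11) and the equivalence of norms. Conversely, (11) is periodic and even because $t(\theta)$ is, so it defines an even solution on $\mathbb Z\times\Lambda$. If $\chi$ has finite support, then $U(t(\theta))\chi$ is smooth in $\theta$ with values in every $\ell^2_p$. This gives rapid decrease in both indices and completes (a).

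On the singular lattice $d_0=0$ and $a_0=a_{-1}$, so (4) at $n=0$ gives $\psi_{\cdot,1}=\psi_{\cdot,-1}$. Since $a_{-n-1}=a_n$ and $d_{-n}=-d_n$, the reflected function $\psi_{m,-n}$ is also a solution. It agrees with $\psi$ at $n=0$ and $n=1$, hence everywhere by uniqueness. (This mirror symmetry was noticed in [8].) The equations with $n\ge1$ read

$$
\partial_\theta\chi=t'(\theta)\Big(-iK\chi-\frac{F_0}{8\sqrt{d_1}}\,e_1\Big),
$$

where $e_n$ denotes a basis vector. Duhamel's formula gives a normalizable solution for each smooth $F_0(t)$, and the lemma applies when $F_0=0$. This proves (b).

Thus on a regular lattice the horizon data determine the state, with no condition at the singularity. On the singular lattice they do not. There we impose DeWitt's condition $\psi_{m,0}=0$ [18] and call the resulting space the *DeWitt sector*.

The numbers $|\chi_n(\theta)|^2$ are the flux through a surface of constant $b$, and we use them to define probabilities at given $b$. The extra weight $1/(f|d_n|)$ in (12) is the proper time spent near that surface. In the DeWitt sector the total flux is conserved, and $K$ and $N(t)=e^{itK}Ne^{-itK}$ are self-adjoint Dirac observables in the flux norm. On a regular lattice the conserved quantity is $\langle\chi,\sigma\chi\rangle$, because the clock runs backwards where the triad orientation is reversed.

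*Remarks.*

i) The separated solutions $f^{-1/2}e^{-ikt(\theta)}u_n$ of (8) are analytic and periodic in $\theta$. They decay exponentially in $m$ for every $\kappa>0$. The growing solutions of [8,10] are simply excluded by normalizability.

ii) The second instability of [10] occurs for $|m|>4|n|$. By (3), with $\theta=\pi/2$ and $\kappa\to0$, this is the region $|n|<|k|$ behind the bounce. We will now see that physical states decay there.

## V. Absence of Singularity

The argument has three parts: a barrier estimate, a law for the area, and the construction of semi-classical states. We study $e^{-itK}$ throughout. It is the exact evolution in the DeWitt sector, and we bound its difference from the exact evolution on regular lattices.

### A. The barrier

A lower bound on the mean area does not by itself show that the singularity is avoided, as Bojowald has stressed [19]. We therefore begin with the full distribution. Set $\alpha=0$ if $\epsilon\ge\frac12$, and $\alpha=j_\epsilon$ otherwise. Define

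$$
I(u)=\arccos u-u\operatorname{arcosh}(1/u),\qquad 0<u<1 .
$$

This function decreases from $\pi/2$ to 0.

**Result 3.** *Let $\chi$ be a unit vector on $\Lambda_+$, let $k>\epsilon+\alpha$, and put $q_k=\|P(|K|<k)\chi\|$. For all $t$ and all $\nu$ with $0<\nu+\alpha<k$,*

$$
\|P(N\le\nu)\,e^{-itK}\chi\|\le q_k+\sqrt2\,\exp\Big[-k\,I\Big(\frac{\nu+\alpha}{k}\Big)\Big]. \tag{13}
$$

*On a regular lattice, the exact solution with the same horizon data satisfies, for $0\le t\le t_*$,*

$$
\|e^{-itH}\chi-e^{-itK}\chi\|_p\lesssim\omega\Big(1+\frac2\kappa\Big)^{8\beta_p},\qquad \omega=q_k+\sqrt2\Big(\frac{2ek}{\epsilon+\alpha}\Big)^{\epsilon+\alpha}e^{-\pi k/2}. \tag{14}
$$

The proof is a weighted estimate in the manner of Agmon [20]. Apply $2|\eta_n\eta_{n+1}|\le|\eta_n|^2+|\eta_{n+1}|^2$ to each link and use (10). This gives

$$
|\langle\eta,K\eta\rangle|\le\langle\eta,(N+\alpha)\eta\rangle. \tag{15}
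$$

For $0\le s<\pi/2$, define $\lambda(s)\ge0$ by $\cosh\lambda=1/\cos s$, so that $\lambda'=\cosh\lambda$. Let $\xi$ have spectral support in a bounded subset of $[k,\infty)$. Fix $s_1<\pi/2$ and put

$$
\eta(s)=e^{-\lambda(s)(N+\alpha)}\,e^{(s-s_1)K}\xi .
$$

For $s>0$ this vector decays exponentially in $n$. Since $K$ is tridiagonal with zero diagonal, the Hermitian part of $e^{-\lambda N}Ke^{\lambda N}$ is $K\cosh\lambda$. Therefore

$$
\tfrac12\,\partial_s\|\eta\|^2=-\cosh\lambda\;\langle\eta,(N+\alpha-K)\eta\rangle\le0 .
$$

Comparing $s=s_1$ with $s=0$ gives $\|e^{-\lambda(s_1)(N+\alpha)}\xi\|\le e^{-s_1k}\|\xi\|$, and so

$$
\|P(N\le\nu)\xi\|\le e^{\lambda(s_1)(\nu+\alpha)-s_1k}\,\|\xi\| .
$$

The choice $\cos s_1=(\nu+\alpha)/k$ produces the exponent in (13). The bound extends by continuity to unbounded spectral support, and the same argument applies to $-K$. Splitting $e^{-itK}\chi$ into its parts with $K\ge k$, $K\le-k$ and $|K|<k$ proves (13).

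Next, $I(u)=\frac\pi2-\int_0^u\operatorname{arcosh}(1/v)\,dv\ge\frac\pi2-u\ln(2e/u)$. So (13) with $\nu=\epsilon$ shows that $\chi^+(t)=e^{-itK}\chi$ obeys $|\chi^+_\epsilon(t)|\le\omega$. Extended by zero to $n<0$, the vector $\chi^+$ solves the full equation except at the site $\epsilon-1$. Duhamel's formula and the lemma give

$$
e^{-itH}\chi-\chi^+(t)=-j_{\epsilon-1}\int_0^t\chi^+_\epsilon(s)\,U(t-s)\,e_{\epsilon-1}\,ds. \tag{16}
$$

Together with (2), this proves (14).

As an example, take $\epsilon=\frac12$. Then $j_{-1/2}=\sqrt2/8$, and we may take $\beta_0$ equal to this number. For a state with $|K|\ge k$, (16) shows that at every value of $b$

$$
\sum_{n<0}|\chi_n|^2\le8ek\Big(1+\frac2\kappa\Big)^{2\sqrt2}e^{-\pi k},\qquad k=\frac{LM}{2\hbar}. \tag{17}
$$

Although the recursion can be continued through $\tau=0$, a macroscopic black hole almost never gets there. Since $\langle\chi,\sigma\chi\rangle$ is conserved, the total flux differs from 1 by at most twice the right side of (17).

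*Remarks.*

i) By (12), and (14) with $p=\frac14$, these bounds also hold for the kinematical distribution $|\Psi_n(\theta)|^2$. The probabilities acquire at most a factor of order $\sqrt k$.

ii) Classically the Weyl curvature is $GM/r^3=(b^2+\gamma^2)/(2\gamma^2|p_c|)$. Its holonomy version is $f/(2\kappa^2|p_c|)$. Take a state in the DeWitt sector with $|K|\ge k$, and let $p_B=2\gamma\delta_c\ell_{\rm Pl}^2k$. By (13), this curvature exceeds $(1+\kappa^2)/(2u\kappa^2p_B)$ with probability at most $2e^{-2kI(u)}$. If the parameters obey the condition $4\pi\delta_b^2p_B=\Delta$ of [7], with $\Delta$ the area gap, the threshold is $2\pi(1+\kappa^2)/(u\gamma^2\Delta)$. It stays Planckian however large the mass.

### B. The bounce

We first need the spectrum of $K$. Janas and Moszyński [21] proved the following. A Jacobi matrix with zero diagonal and positive weights $j_n\to\infty$ has purely absolutely continuous spectrum $\mathbb R$, provided that $\sum1/j_n=\infty$ and that $1/j_n$ and $j_{n-1}/j_n$ have bounded variation. A diagonal change of phases brings $K$ to this form, and (10) gives the hypotheses. So the spectrum of $K$ is continuous and fills the real line, although the physical states are normalizable. The discrete spectrum of [12] belongs to a different constraint operator.

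**Result 4.** *On $\ell^2_1(\Lambda_+)$,*

$$
N(t)=N_+e^{t}+N_-e^{-t}+R(t),\qquad \|R(t)\|\lesssim1\quad\text{for all }t, \tag{18}
$$

*where $N_\pm$ are independent of $t$. Every unit vector in $\ell^2_1$ satisfies $\langle N_\pm\rangle>0$ and $\langle N(t)\rangle\ge|\langle K\rangle|-\alpha$. For $\epsilon\ge\frac12$, and in particular in the DeWitt sector, $\langle N(t)\rangle$ is strictly convex and has exactly one minimum on $\mathbb R$.*

On $\Lambda_+$ let $(S\chi)_n=j_n\chi_{n+1}$, so that $K=i(S-S^\dagger)$, and put $Y=S+S^\dagger$. Direct computation gives

$$
i[K,N]=-Y,\qquad -i[K,Y]=2[S,S^\dagger]=N+\rho .
$$

Here $\rho$ is diagonal, with $\rho_n=2(j_n^2-j_{n-1}^2)-n$ and the term $j_{\epsilon-1}^2$ omitted at the first site. By (10), $\rho_n=O(n^{-3})$. The operators $N,Y,K$ thus nearly close the $sl(2,\mathbb R)$ algebra that underlies solvable isotropic models [22].

On rapidly decreasing vectors we obtain $N''(t)=N(t)+\rho(t)$, where $\rho(t)=e^{itK}\rho\,e^{-itK}$. Therefore

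$$
N(t)=N\cosh t-Y\sinh t+\int_0^t\sinh(t-s)\,\rho(s)\,ds. \tag{19}
$$

This extends to $\ell^2_1$ by continuity. It takes the form (18) with

$$
R(t)=-\tfrac12\int_{-\infty}^\infty e^{-|t-s|}\rho(s)\,ds,\qquad N_\pm=\tfrac12(N\mp Y)+\tfrac12\int_0^\infty e^{-s}\rho(\pm s)\,ds .
$$

In particular, $\|R(t)\|\le\sup_n|\rho_n|$.

Since the spectrum is absolutely continuous, each component of $e^{-itK}\chi$ tends to zero as $t\to\pm\infty$. Hence $\langle N(t)\rangle\to\infty$ in both directions, which by (18) forces $\langle N_\pm\rangle>0$. The lower bound follows from (15) and the conservation of $K$. For $\epsilon\ge\frac12$ the $j_n$ increase, so $N+\rho$ has positive entries and $\langle N(t)\rangle''>0$. This completes the proof.

Equation (18) is the black hole counterpart of the volume formula of [1]. It holds with no semi-classical assumption, and its remainder is bounded by a fixed number of lattice steps. In the Wheeler–DeWitt limit, by contrast, (8) becomes $\partial_tF=(n\partial_n+\frac14)F$. Only the term $e^{-t}$ survives, $t$ is unbounded, and every state is carried to $p_c=0$.

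### C. Semi-classical states

Fix a non-zero $w\in C_c^\infty(-1,1)$. Choose $n_0$ and $0<\varphi\le\pi/2$, and put $k=n_0\sin\varphi$ and $h=n_0/\sqrt k$. As horizon data take the unit vector

$$
\chi_n=Z\,e^{-i\varphi n}\,w(y),\qquad y=\frac{n-n_0}{h}. \tag{20}
$$

We assume that $k$ is large, $n_0\le k^4$ and $\kappa\ge k^{-4}$. For $L\ge\ell_{\rm Pl}$ and large mass, this includes the parameter values of [3,4,7].

**Result 5.** *In the DeWitt sector and on every regular lattice, the physical state with data (20) follows the effective trajectory (3). For all $\theta$,*

$$
\|(N-n(t))\chi(\theta)\|\lesssim k^{-1/2}\,n(t)\,\|\chi(\theta)\|,\qquad \|(\hat m+kt')\chi(\theta)\|\lesssim k^{-1/2}\,|kt'|\,\|\chi(\theta)\|. \tag{21}
$$

Here $\hat m$ is multiplication by $m$. It acts on $\Psi$ as $-i\partial_\theta$, and hence on solutions $\chi(\theta)$ as $-t'(\theta)(H-\frac i4\cos\theta)$, with $K$ in place of $H$ in the DeWitt sector.

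Consider a vector of the form (20) with a smooth, compactly supported envelope $v$, and write $v_\pm=v(y\pm1/h)$. By (10), $j_n=\frac n2+\frac14+O(1/n)$. The operator $K$ replaces $v$ by

$$
i\big(j_ne^{-i\varphi}v_+-j_{n-1}e^{i\varphi}v_-\big)=n\sin\varphi\;v+O(n_0/h)=kv+O(\sqrt k).
$$

The remainder, divided by $\sqrt k$, is again a smooth envelope, and each of its $y$-derivatives is bounded uniformly in $n_0$ and $\varphi$. Induction gives

$$
\|(K-k)^p\chi\|\lesssim k^{p/2},\qquad\text{hence}\qquad q_{k/2}\lesssim k^{-p/2}\quad\text{for every integer }p\ge1. \tag{22}
$$

Similarly, $N-Y$ replaces $w$ by

$$
nw-j_ne^{-i\varphi}w_+-j_{n-1}e^{i\varphi}w_-=n(1-\cos\varphi)\,w+O\Big(\frac{n_0}{h^2}+\frac kh+\frac1h+\sin\varphi+\frac1{n_0}\Big).
$$

Each of these errors is $O(k^{3/2}/n_0)$, and so is $(n-n_0)(1-\cos\varphi)$. Put $n_\pm=\frac12n_0(1\mp\cos\varphi)$, so that $n(t)=n_+e^t+n_-e^{-t}$. We have $n_+\ge k^2/4n_0$, $n_-\ge n_0/2$ and $\|(N-n_0)\chi\|\le h$. It follows that

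$$
\big\|\big(\tfrac12(N\mp Y)-n_\pm\big)\chi\big\|\lesssim k^{-1/2}n_\pm. \tag{23}
$$

It remains to bound the integral in (19). For $n>k/4$ we have $|\rho_n|\lesssim k^{-3}$. For $n\le k/4$ we use (13), with $k/2$ in place of $k$, together with (22). This gives $\|\rho(s)\chi\|\lesssim k^{-3}$ for all $s$. The integral therefore contributes $O(k^{-3}e^t)$, which is $O(k^{-1}n(t))$ because $n_+\ge k^{-2}/4$.

With (23), this proves the first bound of (21) for $e^{-itK}\chi$. The second follows from (22) with $p=1$.

On a regular lattice, (14) with $p=1$ and (22) show that the correction to the state is smaller than any power of $1/k$. The same is true of $(H-K)\chi^+$, whose norm is at most $j_{\epsilon-1}\omega$. Since $\|\chi(\theta)\|\ge1$, both bounds persist, and the proof is complete.

The relative error $k^{-1/2}$ is uniform over the whole interior. The state is therefore as sharply peaked after the bounce as before it, up to a constant factor.

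## VI. Discussion

The difference equation of [3] supports a much stronger statement than continuation of a recursion. With the oriented volume it has a Hilbert space of stable, normalizable solutions. In these states the singularity is screened by an exponential barrier, and the effective black-to-white hole geometry emerges with a controlled error. For a macroscopic black hole the singularity is avoided by reflection. Passage to the opposite triad orientation is either exponentially rare or, on the singular lattice, a mirror copy of the same history.

The scope of these results has limits. Results 2–5 use the oriented equation at the horizon. For the original horizon equations (5) and (6) we have proved only Result 1(b). On regular lattices, evolution in $b$ is unitary only up to the error (14), which need not be small when $K$ is of order one.

The parameters $\delta_b,\delta_c$ are numbers. They may be matched to the mass on which a state is peaked, but we have not quantized schemes in which they are functions on phase space. Nor does the analysis cure the known defects of a poor choice. In particular, the minimum of (3) is reached before the second horizon only if $\cot(\varphi/2)<e^{t_*}$. This holds at large mass for the values of [4,7], but not for all constant values. As usual in homogeneous models, the size of the fluctuations depends on the cell length $L$.

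Finally, the model omits the exterior and all matter. The barrier estimate used only the tridiagonal form of $K$ and the inequality (15). It would be interesting to see whether it extends to spherically symmetric midi-superspaces [23], and whether it survives coupling to a scalar field.
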